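\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ec}{\mathfrak{E}_c}
\newcommand{\e}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\homeo}{\approx}
\newcommand{\set}[2]{\left\{#1 : #2\right\}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Homogeneous almost zero-dimensional Polish spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space is \emph{almost zero-dimensional} if each of its points has arbitrarily small neighborhoods that are intersections of clopen sets. Two homogeneous almost zero-dimensional Polish spaces of positive dimension have been known: complete Erd\H{o}s space and its countable power.

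We show that there are uncountably many. They are dense $G_\delta$ sets of endpoints of the Lelek fan, and they are told apart by an ordinal rank that takes every countable value. The finite powers of each new space are pairwise non-homeomorphic. Each new space is also a coset space of a separable metrizable group, although no Polish group acts on it transitively.
\end{abstract}

\maketitle

%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%

A space is called \emph{homogeneous} when its homeomorphism group acts on it transitively. In dimension zero, the homogeneous Polish spaces form a short classical list: the countable discrete spaces, the Cantor set, the product of $\N$ with the Cantor set, and the irrationals.

The next class to consider is that of the \emph{almost zero-dimensional} spaces of Oversteegen and Tymchatyn \cite{OT}, whose definition is recalled in Section 2. These have dimension at most one. The standard homogeneous Polish example of dimension one is \emph{complete Erd\H{o}s space} \cite{Er},
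$$\Ec \,=\, \set{x \in \ell^2}{x_i \in \{0,1,\tfrac12,\tfrac13,\dots\} \text{ for all } i}.$$
Kawamura, Oversteegen, and Tymchatyn \cite{KOT} showed that several apparently different examples, among them the set of endpoints of the Lelek fan, are all homeomorphic to $\Ec$. A second space appeared in 2004, when Dijkstra, van Mill, and Stepr\=ans \cite{DMS} solved problems from \cite{KOT} by proving that $\Ec^\omega$ is not homeomorphic to $\Ec$. Both spaces have since been characterized topologically \cite{DM1,D}. This leaves the basic classification problem for the class:

\begin{quote}
\emph{Is every homogeneous almost zero-dimensional Polish space of positive dimension homeomorphic to $\Ec$ or to $\Ec^\omega$?}
\end{quote}

\noindent To our knowledge, no third example has appeared in the literature.

In this paper we answer the question in the negative. We assign to every space $Y$ a topological invariant $\rk(Y)$, either a countable ordinal or $\infty$, for which $\rk(\Ec) = 0$ and $\rk(\Ec^\omega) = \infty$. We then prove:

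\begin{enumerate}
\item For every countable ordinal $\alpha$ there is a one-dimensional, homogeneous, almost zero-dimensional Polish space $X_\alpha$ with $\rk(X_\alpha) = \alpha$.
\item The space $X_\alpha$ embeds as a closed subset of $X_\beta$ if and only if $\alpha \leq \beta$. Thus the class has uncountably many homeomorphism types.
\end{enumerate}

\noindent This gives $\aleph_1$ types. We do not obtain a full classification, and we do not know whether $2^{\aleph_0}$ types can be found without the Continuum Hypothesis.

Each of $\Ec$ and $\Ec^\omega$ is homeomorphic to its own square. The new spaces behave more like cubes of different dimensions:

\begin{enumerate}
\item[(3)] The rank of $X_{\alpha_1} \times \dots \times X_{\alpha_k}$ is the natural sum $\alpha_1 \oplus \dots \oplus \alpha_k$. Hence for $\alpha \geq 1$, no two finite powers of $X_\alpha$ are homeomorphic.
\end{enumerate}

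They are also highly homogeneous in some respects and not in others:

\begin{enumerate}
\item[(4)] Each $X_\alpha$ is strongly $n$-homogeneous for all $n$, and is a coset space of a separable metrizable group. But if $\alpha \geq 1$, then $X_\alpha$ is not countable dense homogeneous, and no Polish group acts on it continuously and transitively.
\end{enumerate}

Our method comes from the work of Brian and Gril Rogina \cite{BG} on endpoint-homogeneous fans. They build a comb whose blades are indexed by finite sequences, in such a way that each blade carries a rescaled copy of the whole comb. Homeomorphisms are then obtained by exchanging these copies, or by permuting infinitely many of them in a way that respects their lengths in the limit (see the proofs of \cite[Theorems 5.2 and 6.2]{BG}). We apply this idea to a comb that has blades at infinite sequences too. The key point is that one can move any endpoint to any other while changing only a finite part of every \emph{other} index. So a set of endpoints is homogeneous as soon as membership in it depends only on the tail of the index, and we are free to design such sets to have a prescribed rank.

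Several other debts should be recorded. Combs indexed by finite and infinite sequences were used by Hern\'andez-Guti\'errez and Hoehn \cite{HH} to obtain rigidity. The bottom level of our rank is a variant of the property that separates $\Ec$ from $\Ec^\omega$ in \cite{DMS}, namely that $\Ec$ has no small closed sets that are one-dimensional at every point. Lemma~\ref{lem:resilient} is a relative of the theorem of Dijkstra and van Mill \cite{DM3} that countable unions of nowhere dense C-sets are negligible in $\Ec$, and its proof descends from Erd\H{o}s's argument in \cite{Er}. Concerning (4), van Mill has constructed a homogeneous Polish space with no transitive Polish group action \cite{vM1}, and a Polish space that is strongly $n$-homogeneous for all $n$ without being countable dense homogeneous \cite{vM2}. Statement (4) shows that both phenomena occur among almost zero-dimensional coset spaces.

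%%%%%%%%%%%%
\section{Definitions and notation}
%%%%%%%%%%%%

This section fixes terminology; see \cite{DM2} for background. All spaces are separable and metrizable, and $\homeo$ means ``is homeomorphic to.''

\begin{definition}
Let $Y$ be a space.
\begin{enumerate}
\item A \emph{C-set} of $Y$ is an intersection of clopen subsets of $Y$.
\item $Y$ is \emph{almost zero-dimensional} if each point has a neighborhood base consisting of C-sets.
\item $Y$ is \emph{cohesive} if each point has a neighborhood that contains no nonempty clopen subset of $Y$.
\item $Y$ is \emph{strongly $n$-homogeneous} if each bijection between $n$-element subsets of $Y$ extends to a homeomorphism of $Y$.
\item $Y$ is \emph{countable dense homogeneous} if each countable dense subset can be carried onto each other one by a homeomorphism of $Y$.
\item $Y$ is a \emph{coset space} of a topological group $G$ if $Y \homeo G/H$ for some closed subgroup $H$.
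\end{enumerate}
\end{definition}

The trace of a C-set on a subspace is a C-set of that subspace, so almost zero-dimensionality is hereditary. A nonempty cohesive space is not zero-dimensional.

\begin{definition}\label{def:E}
Let $K$ be a compact zero-dimensional metric space, and let $h: K \to [0,\infty]$ be lower semicontinuous. We write $E(K,h)$, or just $E$, for the set $\set{x \in K}{h(x) < \infty}$ with the topology that makes $x \mapsto (x,h(x))$ an embedding into $K \times \R$.
\end{definition}

Subsets of $E$ always carry this topology. When the coarser topology is meant, we say ``in $K$'' or ``of $K$.'' We abbreviate $\set{x \in K}{h(x)<r}$ by $\{h<r\}$, and similarly for other inequalities.

\begin{observation}\label{obs:E}
The space $E$ is Polish, almost zero-dimensional, and at most one-dimensional. The sets $V \cap \{h < h(x)+\e\}$, where $\e>0$ and $V$ is a clopen neighborhood of $x$ in $K$, form a neighborhood base at $x \in E$.
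\end{observation}
\begin{proof}
The last statement follows from lower semicontinuity. The sets $V \cap \{h \leq h(x)+\e\}$ also form a neighborhood base. They are closed in $K$, so they are C-sets of $E$. Finally, the graph of $h \rest E$ is the intersection of the closed set $\set{(x,u)}{h(x) \leq u}$ with the open sets $\set{(x,u)}{h(x) > u-2^{-n}}$. It is therefore a $G_\delta$ subset of $K \times \R$.
\end{proof}

Suppose that $K$ is the Cantor set in $[0,1]$. Placing a vertical blade of length $e^{-h(x)}$ over each $x \in K$ gives the compact set
$$\set{(x,u) \in K \times [0,1]}{u \leq e^{-h(x)}}.$$
Together with the base line $[0,1] \times \{0\}$, this is a \emph{comb} in the sense of \cite{BG}, provided that $E$ has at least three points. Collapsing its base to a point gives a smooth fan, and $x \mapsto (x,e^{-h(x)})$ identifies $E$ with the set of endpoints of that fan. The following known theorem serves only to put familiar names to the objects we construct.

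\begin{theorem}\label{thm:Lelek}
Up to homeomorphism there is just one smooth fan whose endpoints are dense, the Lelek fan \cite{BO,Ch}. Its set of endpoints is homeomorphic to $\Ec$ \cite{KOT}.
\end{theorem}

%%%%%%%%%%%%
\section{Homogeneous spaces from combs}
%%%%%%%%%%%%

Here we describe a self-similar comb, and show that many subsets of its set of tips are homogeneous.

\begin{definition}
An \emph{alphabet} is a countable set $A$ of \emph{letters}, with a \emph{weight} function $w: A \to (0,\infty)$ whose range is dense in $(0,\infty)$. A \emph{word} is a finite (possibly empty) or infinite sequence of letters. Let $K_A$ be the set of all words, and let $h(x) \in [0,\infty]$ be the sum of the weights of the letters of $x$.
\end{definition}

Concatenation is written $sx$, the length of $x$ is $|x|$, and $x \rest n$ is the prefix of $x$ of length $n$. For a finite word $t$, the \emph{cone} $[t]$ is the set of all words with prefix $t$, including $t$ itself. A \emph{cell} with \emph{root} $t$ is a set of the form
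$$\textstyle [t] \setminus \bigcup_{a \in F}[ta], \qquad \text{where } F \sub A \text{ is finite}.$$

Number the letters $1,2,3,\dots$ and, as in \cite{BG}, place the word $n_1n_2\cdots$ at the point $\sum_i 2 \cdot 3^{-(n_1+\dots+n_i)}$. This identifies $K_A$ with the Cantor set. Cells are clopen in $K_A$. The cones around an infinite word form a neighborhood base at it, and the cells with root $t$ form a neighborhood base at the finite word $t$. The map $z \mapsto tz$ is a homeomorphism of $K_A$ onto $[t]$, and it adds the constant $h(t)$ to $h$.

Since $h \geq h(t)$ on $[t]$, the function $h$ is lower semicontinuous. Put $E_A = E(K_A,h)$, and let $L_A$ be the corresponding fan. The prefixes of an infinite word $x \in E_A$ converge to $x$ in $E_A$. Also, because the weights are dense, the tips of the blades at the words $ta$, $a \in A$, accumulate on the whole blade at $t$. Thus the endpoints of $L_A$ are dense, so $L_A$ is the Lelek fan and $E_A \homeo \Ec$.

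\begin{definition}
Write $x \sim y$ if $x = sz$ and $y = s'z$ for some finite words $s,s'$ and some word $z$. In particular, this holds for any two finite words. A set $X \sub E_A$ is a \emph{tail set} if $x \in X$ and $x \sim y$ imply $y \in X$.

A \emph{shift} is a homeomorphism $\sigma: V \to V'$ between clopen subsets of $K_A$, together with a continuous function $c: V \to \R$ such that $h \circ \sigma = h+c$. Here continuity refers to the topology of $K_A$.
\end{definition}

A shift of $K_A$ onto itself induces the homeomorphism $(z,u) \mapsto (\sigma(z),e^{-c(z)}u)$ of $L_A$. In particular, it restricts to a homeomorphism of $E_A$.

\begin{lemma}\label{lem:match}
Let $m \geq 0$ and $\e>0$. Let $(p_n)$ and $(q_n)$ be sequences in $[-m,\infty)$. Suppose that each has $\liminf \geq 0$, and that each has terms in every nonempty open subinterval of $(0,\infty)$. Then there is a permutation $\pi$ of $\N$ such that $|q_{\pi(n)}-p_n| \leq m+\e$ for all $n$, and $q_{\pi(n)}-p_n \to 0$.
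\end{lemma}
\begin{proof}
Go back and forth between the two sequences. At stage $k \geq 1$, take the first unmatched term $u$ of one sequence, and match it with an unmatched term of the other that is within $\e/k$ of $\max\{u,0\}$. The two terms differ by at most $\max\{-u,0\}+\e/k$. This is at most $m+\e$, and it tends to $0$ as $k \to \infty$.
\end{proof}

In the next two proofs we use the following remark. If $V$ is compact and $V \setminus \{x\}$ is partitioned into compact open sets, then each neighborhood of $x$ contains all but finitely many of the pieces.

\begin{lemma}\label{lem:cells}
Let $V,V'$ be cells with roots $t,t'$, and let $\e>0$. There is a shift $\sigma: V \to V'$ with $\sigma(z) \sim z$ for all $z \in V$, and with $|c-(h(t')-h(t))| \leq \e$.
\end{lemma}
\begin{proof}
Write $V = \{t\} \cup \bigcup_{a \notin F}[ta]$ and $V' = \{t'\} \cup \bigcup_{a \notin F'}[t'a]$, with $F,F'$ finite. Lemma~\ref{lem:match} gives a bijection $\pi: A \setminus F \to A \setminus F'$ such that the numbers $|w(\pi(a))-w(a)|$ are at most $\e$ and tend to $0$. Let $\sigma(t) = t'$ and $c(t) = h(t')-h(t)$, and let
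$$\sigma(taz) = t'\pi(a)z, \qquad c(taz) = h(t')-h(t)+w(\pi(a))-w(a).$$
Then $\sigma$ is a bijection and $h \circ \sigma = h+c$. Both maps are continuous on each cone $[ta]$, and they are continuous at $t$ by the remark above.
\end{proof}

\begin{lemma}\label{lem:move}
Let $V,V'$ be cells with roots $t,t'$, let $x \in V \cap E_A$ and $y \in V' \cap E_A$, and let $\e>0$. Put $m = \max\{h(x)-h(t),\,h(y)-h(t')\}$. There is a shift $\sigma: V \to V'$ such that
\begin{itemize}
\item[$\circ$] $\sigma(x) = y$, and $\sigma(z) \sim z$ for all $z \neq x$, and
\item[$\circ$] $|c-(h(y)-h(x))| \leq m+\e$.
\end{itemize}
\end{lemma}
\begin{proof}
We first partition $V \setminus \{x\}$ into infinitely many cells. For $|t| \leq k < |x|$, the set
$$D_k \,=\, \big( V \cap [x \rest k] \big) \setminus [x \rest (k+1)]$$
is a cell with root $x \rest k$. If $x$ is finite, use these finitely many cells and the cones $[xa]$ contained in $V$. If $x$ is infinite, choose letters $a_k$ such that $[(x \rest k)a_k] \sub D_k$ and the weights $w(a_k)$ are dense in $(0,\infty)$. This is possible because only finitely many letters are excluded for each $k$. Then split $D_k$ into the cone $[(x \rest k)a_k]$ and the cell that remains.

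List the pieces as $V_0,V_1,\dots$, with roots $t_0,t_1,\dots$, and let $p_n = h(t_n)-h(x)$. The sequence $(p_n)$ satisfies the hypotheses of Lemma~\ref{lem:match}; when $x$ is infinite, this is because $h(x \rest k) \to h(x)$. Partition $V' \setminus \{y\}$ in the same way into cells $V_n'$ with roots $t'_n$, and let $q_n = h(t_n')-h(y)$. Apply Lemma~\ref{lem:match}, with $\e/2$ in place of $\e$, to get a permutation $\pi$.

By Lemma~\ref{lem:cells}, for each $n$ there is a shift $V_n \to V'_{\pi(n)}$ that preserves $\sim$-classes, and whose function $c$ is within $2^{-n-1}\e$ of
$$h(t'_{\pi(n)})-h(t_n) \,=\, h(y)-h(x)+q_{\pi(n)}-p_n.$$
Take the union of these shifts, and set $\sigma(x) = y$ and $c(x) = h(y)-h(x)$. By the remark above, and since $q_{\pi(n)}-p_n \to 0$, both $\sigma$ and $c$ are continuous at $x$. Being a continuous bijection of compact spaces, $\sigma$ is a homeomorphism. The bound on $c$ follows from the bound on $q_{\pi(n)}-p_n$.
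\end{proof}

\begin{theorem}\label{thm:tail}
Let $X \sub E_A$ be a nonempty tail set. Let $G$ be the group of homeomorphisms of $L_A$ that map $X$ onto itself, with the topology of uniform convergence. Then each bijection between finite subsets of $X$ extends to a member of $G$, and $X$ is a coset space of $G$.
\end{theorem}
\begin{proof}
Let $x \neq y$ be points of $X$ outside a finite set $F$. Choose disjoint cells $V \ni x$ and $V' \ni y$ that miss $F$, and let $\sigma$ be given by Lemma~\ref{lem:move}. Because $X$ is a tail set containing both $x$ and $y$, we have $\sigma[V \cap X] = V' \cap X$. Use $\sigma$ on $V$, its inverse on $V'$, and the identity elsewhere. This shift induces a member of $G$ that sends $x$ to $y$ and fixes $F$ pointwise. The first assertion follows by induction on the size of the finite sets.

Now fix $x \in X$ and $\e>0$. Choose a cell $V \ni x$ of diameter less than $\e$ whose root $t$ satisfies $h(x) < h(t)+\e$. Then $U = X \cap V \cap \{h<h(t)+\e\}$ is a neighborhood of $x$ in $X$. For $y \in U$, apply Lemma~\ref{lem:move} with $V' = V$, and extend by the identity. The resulting shift preserves $X$, sends $x$ to $y$, moves points of $K_A$ by less than $\e$, and has $|c| \leq 3\e$. If $\e$ is small enough, all the induced homeomorphisms of $L_A$ lie in a prescribed neighborhood of the identity. Hence the continuous surjection $g \mapsto g(x)$ from $G$ to $X$ is open, and $X$ is homeomorphic to the quotient of $G$ by the stabilizer of $x$.
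\end{proof}

%%%%%%%%%%%%
\section{Telling spaces apart}
%%%%%%%%%%%%

We now define the rank, and prove the lemmas that will bound it from below and from above.

\begin{definition}
A space $Y$ is \emph{thin} if each point has a neighborhood that contains no nonempty cohesive closed subset of $Y$.

By recursion on $\alpha<\omega_1$, we declare that $\rk(Y) \leq \alpha$ if there is a countable family of C-sets of $Y$, each of rank less than $\alpha$, whose union has thin complement. The \emph{rank} $\rk(Y)$ is the least such $\alpha$, or $\infty$ if there is none.
\end{definition}

The family may be empty, and it must be empty when $\alpha = 0$. So the spaces of rank $0$ are exactly the thin ones. The rank is plainly a topological invariant.

\begin{lemma}\label{lem:monotone}
If $Y'$ is a closed or an open subspace of $Y$, then $\rk(Y') \leq \rk(Y)$.
\end{lemma}
\begin{proof}
Closed subspaces of thin spaces are thin. So are open subspaces, as one sees by using neighborhoods whose closures lie in the subspace. Now intersect a family witnessing $\rk(Y) \leq \alpha$ with $Y'$, and use induction on $\alpha$.
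\end{proof}

\begin{definition}
A nonempty Polish space is \emph{resilient} if the complement of each countable union of nowhere dense C-sets is cohesive.
\end{definition}

By the Baire Category Theorem, such a complement is also nonempty.

\begin{lemma}\label{lem:lower}
Let $Y$ be a space and $\eta<\omega_1$. Suppose that each nonempty open subset of $Y$ contains a resilient set $R$, closed in $Y$, all of whose nonempty relatively open subsets have rank at least $\eta$. Then each nonempty open subset of $Y$ has rank greater than $\eta$.
\end{lemma}
\begin{proof}
Suppose instead that $U$ is a nonempty open set with $\rk(U) \leq \eta$. Fix countably many C-sets $C_n$ of $U$, of rank less than $\eta$, such that $T = U \setminus \bigcup_n C_n$ is thin.

Let $U' \sub U$ be nonempty and open, and take $R \sub U'$ as in the statement. By Lemma~\ref{lem:monotone}, every relatively open subset of $C_n \cap R$ has rank less than $\eta$. So $C_n \cap R$ has empty interior in $R$; that is, it is a nowhere dense C-set of $R$. Therefore $R \cap T$ is a nonempty cohesive closed subset of $T$ contained in $U'$. As $U'$ was arbitrary, $T$ is nonempty and is not thin, a contradiction.
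\end{proof}

For the rest of this section, $E = E(K,h)$ is as in Definition~\ref{def:E}. The next lemma finds a point of a bounded set at which $h$ is asymptotically maximal.

\begin{lemma}\label{lem:summit}
Let $P$ be a $G_\delta$ subset of $K$, let $Y \sub P \cap E$, and let $C_1,C_2,\dots$ be C-sets of $Y$. Let $O$ be a nonempty relatively closed subset of $Y \setminus \bigcup_n C_n$. Suppose that $h$ is bounded on $O$, and that $P \cap \overline{O} \sub Y$, where the closure is taken in $E$. Then there are $x \in O$ and clopen subsets $W_1 \supseteq W_2 \supseteq \cdots$ of $Y$ containing $x$ such that
\begin{itemize}
\item[$\circ$] each neighborhood of $x$ in $K$ contains some $W_n$, and
\item[$\circ$] $\sup h[O \cap W_n] \to h(x)$.
\end{itemize}
If all the $C_n$ are empty, then the $W_n$ may be taken to be traces on $Y$ of clopen subsets of $K$.
\end{lemma}
\begin{proof}
Write $P = \bigcap_{n \geq 1} P_n$ with $P_n$ open in $K$, and let $V_0 = K$ and $W_0 = Y$. At stage $n \geq 1$, choose $x_n \in O \cap W_{n-1}$ with
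$$h(x_n) \,>\, \sup h[O \cap W_{n-1}] - 2^{-n}.$$
By lower semicontinuity, $x_n$ has a clopen neighborhood $V_n \sub V_{n-1} \cap P_n$ in $K$, of diameter at most $2^{-n}$, on which $h > h(x_n)-2^{-n}$. Since $x_n \notin C_n$, there is a clopen subset $W_n$ of $Y$ that misses $C_n$ and satisfies $x_n \in W_n \sub W_{n-1} \cap V_n$. If all the $C_n$ are empty, take $W_n = Y \cap V_n$.

Let $x$ be the unique point of $\bigcap_n V_n$. Then $x \in P$, and $x_n \to x$ in $K$. We have $h(x) \leq \liminf h(x_n) < \infty$, and also $h(x) > h(x_n)-2^{-n}$ for all $n$. So $x_n \to x$ in $E$, and $x \in P \cap \overline O \sub Y$. Each $W_n$ is closed in $Y$, hence contains $x$. Thus $x \notin \bigcup_n C_n$, and it follows that $x \in O$. Finally,
$$h(x) \,\leq\, \sup h[O \cap W_n] \,\leq\, h(x_n)+2^{-n} \,\leq\, h(x)+2^{1-n},$$
which completes the proof.
\end{proof}

The following consequence is essentially the observation of \cite{DMS} mentioned in the introduction.

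\begin{corollary}\label{cor:thin}
Let $P$ be a $G_\delta$ subset of $K$. If $Y$ is a nonempty relatively closed subset of $P \cap E$ on which $h$ is bounded, then $Y$ is not cohesive. In particular, $P \cap E$ is thin.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:summit} with $O = Y$ and all $C_n$ empty. By Observation~\ref{obs:E}, each neighborhood of $x$ in $Y$ contains one of the nonempty clopen sets $W_n$. For the last statement, note that $h$ is locally bounded on $E$.
\end{proof}

%%%%%%%%%%%%
\section{Constructing spaces of every countable rank}
%%%%%%%%%%%%

By Theorem~\ref{thm:tail}, it now suffices to find cohesive $G_\delta$ tail sets of every countable rank. The idea is as follows. A bounded closed subset of $E_A$ fails to be cohesive because of its points of asymptotically maximal weight. We single out small subcombs on which the weight is bounded, and delete the words that attain the bound. What remains of each subcomb is then closed and cohesive. These subcombs are nested inside one another to depth $\alpha$. To obtain a tail set, we let each letter record how much weight is still available.

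Fix a countable ordinal $\alpha$. A \emph{budget} is a function from a finite subset of $\alpha$ to the positive rationals. If $f$ is a budget, $f^\xi$ denotes its restriction to the ordinals $\geq \xi$, and $f-u$ is obtained by subtracting the number $u$ from each value of $f$. We write $\min f$ for the least value of $f$, with $\min \emptyset = \infty$.

\begin{definition}\label{def:X}
Let $A_\alpha$ be the set of pairs $(w,f)$, where $w$ is a positive rational and $f$ is a budget with $w<\min f$. The weight of $(w,f)$ is $w$. An infinite word $(w_0,f_0)(w_1,f_1)\cdots$ is \emph{exhausted at} $\eta$ if
\begin{itemize}
\item[$\circ$] for all large $n$, we have $\eta \in \dom f_n$ and $f_{n+1}^\eta = f_n^\eta-w_n$, and
\item[$\circ$] $f_n(\eta) \to 0$.
\end{itemize}
Let $X_\alpha$ be the set of words in $E_{A_\alpha}$ that are not exhausted at any ordinal. In particular, $X_\alpha$ contains all finite words.
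\end{definition}

Since the empty budget is allowed, $A_\alpha$ is an alphabet, and $X_\alpha$ is evidently a tail set. We abbreviate $K_{A_\alpha}$, $E_{A_\alpha}$, and $X_\alpha$ to $K$, $E$, and $X$.

\begin{definition}
Let $s$ be a finite word, let $\xi \leq \alpha$, and let $g$ be a budget with $g = g^\xi$. The \emph{block} $B(s,\xi,g)$ is the set of all finite or infinite words $s(w_0,f_0)(w_1,f_1)\cdots$, including $s$ itself, such that
$$f_n^\xi \,=\, g-(w_0+\dots+w_{n-1})$$
for every letter $(w_n,f_n)$ after $s$. Its \emph{level} is $\xi$, and its \emph{ceiling} is $h(s)+\min g$. For a block $B$ of level $\xi$, let $B^*$ be the set of words in $B$ that belong to no block of level less than $\xi$.
\end{definition}

A block is always considered together with its parameters. There are countably many blocks. Each is closed in $K$, so each $B^*$ is a $G_\delta$ subset of $K$. The whole of $K$ is a block of level $\alpha$ and ceiling $\infty$: take $s$ and $g$ empty.

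If $B$ has ceiling $r$, then the condition $w_n<\min f_n$ shows that $h<r$ on the finite words of $B$. Consequently $h \leq r$ on $B$.

\begin{lemma}\label{lem:Polish}
A word $x \in E$ lies outside $X$ if and only if it belongs to a block with ceiling $h(x)$. Hence $X$ is a $G_\delta$ subset of $E$.
\end{lemma}
\begin{proof}
Suppose $x$ is exhausted at $\eta$. Then $x \in B(s,\eta,g)$ for a sufficiently long prefix $s$ of $x$ and some $g$ with $\eta \in \dom g$. Since $f_n(\eta) \to 0$, we have $h(x) = h(s)+g(\eta)$. So $h(x)$ is at least the ceiling of this block, and is therefore equal to it.

Conversely, suppose that $x \in B(s,\xi,g)$ and $h(x) = h(s)+\min g<\infty$. Then $x$ is infinite, and it is exhausted at any ordinal where $g$ attains its minimum.

Thus $E \setminus X$ is the union of the countably many closed sets $B \cap \{h=r\}$, where $B$ is a block with finite ceiling $r$.
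\end{proof}

\begin{lemma}\label{lem:blocks}
Let $B = B(s,\xi,g)$ be a block with ceiling $r$.
\begin{enumerate}
\item We have $h<r$ on $B \cap X$, and $B^* \cap X = B^* \cap \{h<r\}$.
\item Let $x \in B \cap X$, let $V$ be a neighborhood of $x$ in $K$, and let $h(x)<u<r$. Then there is an infinite word $y \in V \cap B^* \cap X$ with $h(y) = u$. In particular, the infinite words of $B^* \cap X$ are dense in $B \cap X$.
\item If $\eta<\xi$, then each nonempty relatively open subset of $B \cap X$ contains $B' \cap X$ for some block $B'$ of level $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part of (1) follows from Lemma~\ref{lem:Polish}. For the second, suppose that $x \in B^*$ is exhausted at $\eta$. Then $x$ lies in a block of level $\eta$, so $\eta \geq \xi$. Because $x \in B$, it follows that $\eta \in \dom g$ and $h(x) = h(s)+g(\eta) \geq r$.

For a finite word $t \in B$, let $g_t = g-(h(t)-h(s))$. This is a budget, and $\min g_t = r-h(t)$.

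To prove (2), we may assume that $V$ is a cell whose root $t$ is a prefix of $x$ extending $s$. Choose positive rationals $w_0,w_1,\dots$ with sum $u-h(t)$, where $w_0$ is not the weight of any of the finitely many letters excluded by $V$. Let
$$f_n^\xi \,=\, g_t-(w_0+\dots+w_{n-1}).$$
All values of this function exceed $w_n$, because $u<r$. If $\xi = 0$ or $n$ is even, let $f_n = f_n^\xi$. Otherwise, obtain $f_n$ by adding one ordinal $\eta_n<\xi$ to the domain, with value $w_n+1$. Do this so that each $\eta<\xi$ is used infinitely often.

Let $y = t(w_0,f_0)(w_1,f_1)\cdots$. Then $y \in V \cap B$ and $h(y) = u$. Along an infinite word in a block of level $\eta$, the truth value of ``$\eta \in \dom f_n$'' is eventually constant. For $y$ this fails at every $\eta<\xi$. So $y \in B^*$, and $y \in X$ by (1).

To prove (3), let $U$ be the given open set. By (2), it contains an infinite word $x$. Hence there are a prefix $t$ of $x$ extending $s$, and a rational $\e>0$, such that
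$$B \cap X \cap [t] \cap \{h<h(x)+\e\} \,\sub\, U.$$
Let $B' = B(t,\eta,g_t \cup \{(\eta,\e)\})$. Then $B' \sub B \cap [t]$, and the ceiling of $B'$ is at most $h(t)+\e$. By (1), $B' \cap X \sub U$.
\end{proof}

The C-sets in the definition of resilience are arbitrary, and need not be traces of closed subsets of $K$. This is why the next proof uses Lemma~\ref{lem:summit} twice.

\begin{lemma}\label{lem:resilient}
If $B$ is a block, then $B \cap X$ is resilient. More generally, $(B \cap X) \times N$ is resilient for each nonempty Polish space $N$.
\end{lemma}
\begin{proof}
Let $r$ be the ceiling of $B$, and let $Y = B^* \cap X = B^* \cap \{h<r\}$. This is a Polish space, and it is dense in $B \cap X$.

\vspace{2mm}

\noindent\textbf{Claim:} Let $C_1,C_2,\dots$ be nowhere dense C-sets of $Y$, and let $Y' = Y \setminus \bigcup_n C_n$. Then $\sup h[O] = r$ for each nonempty clopen subset $O$ of $Y'$.

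\vspace{2mm}

\noindent\emph{Proof of Claim:}
Suppose that $\sup h[O]<r$. Then Lemma~\ref{lem:summit} applies with $P = B^*$, and it provides $x \in O$ and clopen subsets $W_n$ of $Y$. Since $O$ is open in $Y'$, there are a neighborhood $V$ of $x$ in $K$ and an $\e>0$ with $h(x)+2\e<r$ such that
$$Y' \cap V \cap \{h<h(x)+2\e\} \,\sub\, O.$$
Fix $n$ with $W_n \sub V$ and $\sup h[O \cap W_n]<h(x)+\e$. Then no point of $W_n \cap Y'$ has weight strictly between $h(x)+\e$ and $h(x)+2\e$. As $Y'$ is dense in $Y$, it follows that
\begin{equation}\tag{$*$}
W_n \cap \{h(x)+\e<h<h(x)+2\e\} \,=\, \emptyset.
\end{equation}

Consider first the case in which all the given C-sets are empty. Then $W_n$ may be taken to be the trace of a clopen subset of $K$, and $(*)$ contradicts Lemma~\ref{lem:blocks}(2). So the claim holds for clopen subsets of $Y$ itself.

In the general case, $(*)$ shows that $W_n \cap \{h \leq h(x)+\e\}$ is clopen in $Y$. It contains $x$, and $h(x)+\e<r$. This contradicts the case just proved.
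\hfill$\dashv$

\vspace{2mm}

Now let $D_1,D_2,\dots$ be nowhere dense C-sets of $(B \cap X) \times N$, and let $T$ be the complement of their union. Call $v \in N$ \emph{good} if all the sections $D_n^v = \set{x}{(x,v) \in D_n}$ are nowhere dense in $B \cap X$. By the Kuratowski--Ulam theorem \cite[Section 8.K]{Ke}, the good points are dense in $N$. If $v$ is good, then the sets $D_n^v \cap Y$ are nowhere dense C-sets of $Y$, and $Y_v = Y \setminus \bigcup_n D_n^v$ is dense in $B \cap X$. Hence the union of the sets $Y_v \times \{v\}$, over all good $v$, is a dense subset of $T$.

So a nonempty clopen subset $O$ of $T$ meets $Y_v \times \{v\}$ for some good $v$. By the claim, $\sup \set{h(x)}{(x,v) \in O} = r$. Thus for $r'<r$, the open set $\set{(x,v) \in T}{h(x)<r'}$ contains no nonempty clopen subset of $T$. These open sets cover $T$ by Lemma~\ref{lem:blocks}(1), so $T$ is cohesive.
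\end{proof}

\begin{theorem}\label{thm:rank}
If $B$ is a block of level $\xi$, then each nonempty relatively open subset of $B \cap X$ has rank exactly $\xi$.
\end{theorem}
\begin{proof}
We use induction on $\xi$. Let $r$ be the ceiling of $B$.

If $B'$ is a block of level less than $\xi$, then $B' \cap B \cap X$ is a C-set of $B \cap X$. It is closed in $B' \cap X$, so its rank is less than $\xi$. Removing these countably many sets leaves $B^* \cap X = B^* \cap \{h<r\}$. This is an open subset of $B^* \cap E$, so it is thin by Corollary~\ref{cor:thin}. Therefore $B \cap X$, and with it each of its open subsets, has rank at most $\xi$.

Now let $\eta<\xi$. By Lemma~\ref{lem:blocks}(3), each nonempty open subset of $B \cap X$ contains a set $R = B' \cap X$ with $B'$ of level $\eta$. This set is closed, it is resilient by Lemma~\ref{lem:resilient}, and its nonempty open subsets have rank $\eta$ by the inductive hypothesis. By Lemma~\ref{lem:lower}, each nonempty open subset of $B \cap X$ has rank greater than $\eta$.
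\end{proof}

\begin{theorem}\label{thm:main}
For each countable ordinal $\alpha$, the space $X_\alpha$ is Polish, almost zero-dimensional, cohesive, and one-dimensional, and $\rk(X_\alpha) = \alpha$. It is strongly $n$-homogeneous for all $n$, and it is a coset space of a separable metrizable group. Furthermore, $X_\alpha$ embeds as a closed subset of $X_\beta$ if and only if $\alpha \leq \beta$.
\end{theorem}
\begin{proof}
By Observation~\ref{obs:E} and Lemma~\ref{lem:Polish}, $X_\alpha$ is Polish, almost zero-dimensional, and at most one-dimensional. Lemma~\ref{lem:resilient} and Theorem~\ref{thm:rank}, applied to the block $K$, show that it is cohesive and has rank $\alpha$. The homogeneity properties follow from Theorem~\ref{thm:tail}.

If $\alpha \leq \beta$, then $A_\alpha \sub A_\beta$, and $K_{A_\alpha}$ is a closed subspace of $K_{A_\beta}$. Neither the weight of a word nor its being exhausted depends on the ambient alphabet. So $X_\alpha = K_{A_\alpha} \cap X_\beta$ is a closed subspace of $X_\beta$. The converse follows from Lemma~\ref{lem:monotone}.
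\end{proof}

It remains to locate the two known spaces on this scale. No word over $A_0$ is exhausted, so $X_0 = E_{A_0} \homeo \Ec$, and $\rk(\Ec) = 0$.

\begin{observation}
$\rk(\Ec^\omega) = \infty$.
\end{observation}
\begin{proof}
The space $\Ec^\omega \homeo X_0 \times \Ec^\omega$ is resilient by Lemma~\ref{lem:resilient}. Each of its nonempty open subsets contains a closed copy of $\Ec^\omega$, obtained by fixing finitely many coordinates. So if $\rk(\Ec^\omega) = \eta<\omega_1$, then all these open subsets have rank $\eta$. But then Lemma~\ref{lem:lower} gives $\rk(\Ec^\omega)>\eta$.
\end{proof}

\begin{corollary}
The spaces $X_\alpha$, for $1 \leq \alpha<\omega_1$, are pairwise non-homeomorphic homogeneous almost zero-dimensional Polish spaces of dimension one. None of them embeds as a closed subset of $\Ec$, and none contains a closed copy of $\Ec^\omega$.
\end{corollary}

%%%%%%%%%%%%
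\section{Products and group actions}
%%%%%%%%%%%%

In this section we prove statement (3) of the introduction and the negative half of statement (4).

The \emph{natural sum} $\xi_1 \oplus \dots \oplus \xi_k$ of finitely many ordinals has the following recursive description. It is the least ordinal greater than all the natural sums obtained by decreasing exactly one of the $\xi_i$. For finite ordinals it is the usual sum.

\begin{theorem}
For all countable ordinals $\alpha_1,\dots,\alpha_k$,
$$\rk(X_{\alpha_1} \times \dots \times X_{\alpha_k}) \,=\, \alpha_1 \oplus \dots \oplus \alpha_k.$$
In particular, if $\alpha \geq 1$ then the spaces $X_\alpha,X_\alpha^2,X_\alpha^3,\dots$ are pairwise non-homeomorphic.
\end{theorem}
\begin{proof}
We may assume $k \geq 2$. For each $i$, let $K_i$ be the space of words over $A_{\alpha_i}$, with weight function $h_i$. Let $B_i \sub K_i$ be a block of level $\xi_i$ and ceiling $r_i$, and let $Y_i = B_i \cap X_{\alpha_i}$. We show by induction on $\xi = \xi_1 \oplus \dots \oplus \xi_k$ that each nonempty open subset of $Y = Y_1 \times \dots \times Y_k$ has rank $\xi$. The theorem is the case $B_i = K_i$.

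For each $i$, and each block $B' \sub K_i$ of level less than $\xi_i$, the set $\set{y \in Y}{y_i \in B'}$ is a C-set of $Y$. It has rank less than $\xi$, by the inductive hypothesis and Lemma~\ref{lem:monotone}. Removing all these sets leaves
$$\textstyle T \,=\, \prod_i \big( B_i^* \cap \{h_i<r_i\} \big).$$
Let $h(y) = \sum_i h_i(y_i)$ on $\prod_i K_i$. Each $h_i$ is lower semicontinuous. So along a sequence converging to $y$, with $h(y)<\infty$, the sum converges to $h(y)$ exactly when each summand converges to $h_i(y_i)$. In other words, $E(\prod_i K_i,h) = \prod_i E(K_i,h_i)$ as topological spaces. Corollary~\ref{cor:thin}, with $P = \prod_i B_i^*$, now shows that $T$ is an open subset of a thin space. Hence $\rk(Y) \leq \xi$.

Next let $\eta<\xi$. After reordering the factors, there is some $\xi_1'<\xi_1$ with $\xi_1' \oplus \xi_2 \oplus \dots \oplus \xi_k \geq \eta$. By Lemma~\ref{lem:blocks}(3), each nonempty open subset of $Y$ contains a set $R = (B' \cap X_{\alpha_1}) \times N$, where $B'$ has level $\xi_1'$ and $N$ is the closure of a nonempty open subset of $Y_2 \times \dots \times Y_k$. The set $R$ is closed in $Y$, and it is resilient by Lemma~\ref{lem:resilient}. Each nonempty open subset of $R$ contains a nonempty open subset of $(B' \cap X_{\alpha_1}) \times Y_2 \times \dots \times Y_k$, and so has rank at least $\eta$ by the inductive hypothesis. Lemma~\ref{lem:lower} completes the induction.
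\end{proof}

For the rest of the section, fix $\alpha \geq 1$ and use the notation of Section 5. Let $X^* = K^* \cap X$ be the set of points of $X$ that lie in no block of level less than $\alpha$. By Lemma~\ref{lem:blocks}, $X^* = K^* \cap E$, and this is a dense $G_\delta$ subset of $X$. Any finite subset of $X$ can be moved into $X^*$ by a homeomorphism. The next lemma is the obstacle to doing the same with countable sets.

\begin{lemma}\label{lem:stuck}
If $R$ is a resilient closed subset of $X$ on which $h$ is bounded, then $R \cap X^*$ is not dense in $R$.
\end{lemma}
\begin{proof}
Otherwise each block of level less than $\alpha$ meets $R$ in a nowhere dense C-set of $R$, and so $R \cap X^*$ is nonempty and cohesive. But it is relatively closed in $K^* \cap E$, contrary to Corollary~\ref{cor:thin}.
\end{proof}

We use the theorem of Effros \cite{Ef} in the following form: if a Polish group $G$ acts continuously and transitively on a Polish space, then for each point $x$ the map $g \mapsto gx$ is open.

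\begin{theorem}
If $\alpha \geq 1$, then $X_\alpha$ is not countable dense homogeneous, and no Polish group acts on it continuously and transitively.
\end{theorem}
\begin{proof}
Let $D$ be the set of finite words, a countable dense subset of $X$. By Lemmas~\ref{lem:blocks}(3) and~\ref{lem:resilient}, each nonempty open subset of $X$ contains a resilient closed set $R = B \cap X$, where $B$ is a block of level $0$. Since an infinite word in $X$ is the limit of its prefixes, $D \cap R$ is dense in $R$.

Suppose that a homeomorphism $\phi$ of $X$ maps $D$ into $X^*$. Choose a nonempty open set $U$ on which $h \circ \phi$ is bounded, and take $R \sub U$ as above. Then $\phi[R]$ contradicts Lemma~\ref{lem:stuck}. As $X^*$ contains a countable dense subset of $X$, this proves the first assertion.

Now suppose that a Polish group $G$ acts continuously and transitively on $X$. By continuity, there are nonempty open sets $N \sub G$ and $U \sub X$ such that $h$ is bounded on $NU$. Take $R \sub U$ as above. By Effros's theorem, $\set{g \in G}{gd \in X^*}$ is a dense $G_\delta$ subset of $G$ for each $d \in D$. So some $g \in N$ maps $D$ into $X^*$, and $gR$ contradicts Lemma~\ref{lem:stuck}.
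\end{proof}

In particular, a Polish space that is a coset space of a separable metrizable group need not be a coset space of any Polish group.

%%%%%%%%%%%%
\section{Open problems}
%%%%%%%%%%%%

We close with some questions about what a full classification might look like. The rank has only $\aleph_1$ values, so it cannot settle the first of them.

\begin{problem}
Is it provable in \textup{ZFC} that there are $2^{\aleph_0}$ homeomorphism types of homogeneous almost zero-dimensional Polish spaces?
\end{problem}

The spaces $X_\alpha \times X_\beta$ and $X_{\alpha \oplus \beta}$ are homogeneous and resilient, and they have the same rank. We have no invariant that separates them.

\begin{problem}
Is every resilient, homogeneous, almost zero-dimensional space of countable rank $\alpha$ homeomorphic to $X_\alpha$? In particular, is $X_1 \times X_1 \homeo X_2$?
\end{problem}

A space containing a closed copy of $\Ec^\omega$ has rank $\infty$. The converse would be a dichotomy in the style of Hurewicz.

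\begin{problem}
Does every almost zero-dimensional Polish space of rank $\infty$ contain a closed copy of $\Ec^\omega$?
\end{problem}

Finally, the results of Section 6 leave room for the original question to have a positive answer under stronger hypotheses.

\begin{problem}
Let $Y$ be a homogeneous almost zero-dimensional Polish space of positive dimension. Suppose that $Y$ is countable dense homogeneous, or that some Polish group acts on it continuously and transitively. Must $Y$ be homeomorphic to $\Ec$ or to $\Ec^\omega$?
\end{problem}

\end{document}
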